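\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\mes}{mes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\balp}{\boldsymbol{\alpha}}
\newcommand{\bbet}{\boldsymbol{\beta}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\bthe}{\boldsymbol{\theta}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
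\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Rational lines on diagonal cubic hypersurfaces]{A short proof of the asymptotic formula for rational lines on diagonal cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parsell and Yeon that the rational lines on a diagonal cubic hypersurface in at least 18 variables obey the Hardy--Littlewood asymptotic formula. The same proof covers 17 variables. A weighted mean value estimate and an elementary lemma on plane lattices replace the secondary arc dissection and the coordinatewise pruning of the earlier argument.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Birch \cite{Bir57}, which builds on ideas of Brauer \cite{Bra45}, a rational form of odd degree in sufficiently many variables vanishes on a rational linear space of any prescribed dimension. Brandes \cite{Bra14} counts such spaces asymptotically. For a line on an arbitrary cubic hypersurface, Brandes, Dietmann, and Leep \cite{BDL} show that 31 variables are enough.

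More can be said about the diagonal hypersurface
\begin{equation}\label{hypersurface}
c_1z_1^3+\dots+c_sz_s^3=0,
\end{equation}
with fixed non-zero integer coefficients. For $\bx,\by\in\Z^s$, the points $\bx+t\by$ satisfy \eqref{hypersurface} identically in $t$ if and only if
\begin{equation}\label{system}
\sum_{i=1}^s c_ix_i^{3-j}y_i^j=0\qquad(0\le j\le 3).
\end{equation}
Write $N_s(X)$ for the number of integer solutions of \eqref{system} in $[-X,X]^{2s}$.

This counting problem was introduced by Parsell \cite{Par00}, who later obtained an asymptotic formula for $s\ge 29$ (see \cite{Par12}). Zhao \cite{Zha16} reduced the requirement to $s\ge 21$. Yeon \cite{Yeo26} reached $s\ge 19$ by combining the mean value theorem of Bourgain, Demeter, and Guo \cite{BDG17} with a two-dimensional form of Wooley's shifting argument \cite{Woo12}. Parsell and Yeon \cite[Theorem 1.1]{PY26} then reached $s\ge 18$. They extract a saving from the second coordinate of the shift by means of secondary major and minor arcs for one coefficient of the exponential sum, which depend on a rational approximation to another. The resulting bounds are combined with a restricted eighth moment, and the four coefficients are pruned one at a time.

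Our aim is to prove their theorem without this apparatus. The simpler argument also saves a variable.

\begin{theorem}\label{main}
Let $s\ge 17$ and $0<\tau<1/120$. There is a constant $\sigma>0$, depending only on $c_1,\dots,c_s$, such that
\[
N_s(X)=\sigma X^{2s-12}+O(X^{2s-12-\tau}).
\]
\end{theorem}

The idea is to sort binary cubic forms by a single quantity, namely the number $R$ of integer shifts that create almost no quadratic terms modulo 1. Shifting gives a 20th moment estimate with weight $1/R$ (Lemma \ref{weighted}). A determinant argument shows that $R$ is rarely large, and that it is very large only on the major arcs (Lemma \ref{lattice}). H\"older's inequality then disposes of the minor arcs (Lemma \ref{minor}). The only deep input is the theorem of \cite{BDG17}, which is also used in \cite{Yeo26} and \cite{PY26}, and whose direct application requires $s\ge 21$. We use no result from the latter two papers.

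Several ingredients have earlier sources. The plan of using shifts to improve the 20th moment and then interpolating is Yeon's. The application of the large sieve to well-spaced shifts is the classical route from Vinogradov's mean value theorem to pointwise bounds for Weyl sums (see \cite[Chapter 5]{Vau97}). For other systems, Wooley \cite[\S4]{Woo26} also keeps an average over shifts inside the integral and separates it by H\"older's inequality. What we add is the use of the weight $R$ in this problem, together with the estimate for its distribution.

We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. For a real vector $\bv$, we denote by $|\bv|$ its maximum norm, and by $\|\bv\|$ its distance in that norm from the nearest integer vector. Statements involving $\varepsilon$ hold for every $\varepsilon>0$, and implicit constants may depend on $\varepsilon$, $\tau$, $s$, and the $c_i$. Since $N_s(X)=N_s(\lfloor X\rfloor)$, we may take $X$ to be a large integer.

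\section{Mean value estimates via shifts}\label{sec2}

For $\balp\in\R^4$ and $\bu=(x,y)$, put
\[
C_{\balp}(\bu)=\alpha_1x^3+\alpha_2x^2y+\alpha_3xy^2+\alpha_4y^3,
\qquad
F(\balp)=\sum_{|\bu|\le X}e(C_{\balp}(\bu)).
\]
We shall compare $F$ with the sum
\[
G(\balp,\bbet,\bthe)=\sum_{|\bu|\le 2X}
e\bigl(C_{\balp}(\bu)+\beta_1x^2+\beta_2xy+\beta_3y^2+\bthe\cdot\bu\bigr).
\]
By \cite[Theorem 1.5]{BDG17}, the system
\[
\sum_{i=1}^{10}x_i^ay_i^b=\sum_{i=11}^{20}x_i^ay_i^b
\qquad(a,b\ge 0,\ 1\le a+b\le 3)
\]
has $O(Y^{20+\varepsilon})$ integer solutions with $1\le x_i,y_i\le Y$. The system is translation invariant, so taking $Y=4X+1$ gives
\begin{equation}\label{BDG}
\int_{\T^9}|G(\balp,\bbet,\bthe)|^{20}\,d\balp\,d\bbet\,d\bthe\ll X^{20+\varepsilon}.
\end{equation}

The coefficients of $x^2$, $xy$, and $y^2$ in $C_{\balp}(\bu+\bz)$ are the entries of $A\bz$, where
\[
A=A_{\balp}=\begin{pmatrix}3\alpha_1&\alpha_2\\ 2\alpha_2&2\alpha_3\\ \alpha_3&3\alpha_4\end{pmatrix}.
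\]
Set $\eta=(80X^2)^{-1}$, and define
\[
\cZ(\balp)=\{\bz\in\Z^2:\ |\bz|\le X,\ \|A\bz\|\le\eta\},
\qquad R(\balp)=\#\cZ(\balp).
\]
Then $R$ is a measurable function on $\T^4$, and $R\ge 1$ because $\mathbf 0\in\cZ(\balp)$.

We need a simple case of the large sieve inequality. Suppose that
\[
P(\bbet)=\sum_{|\bn|\le 40X^2}b_{\bn}e(\bn\cdot\bbet)\qquad(\bbet\in\T^3),
\]
and that the points $\bbet_k$ satisfy $\|\bbet_k-\bbet_l\|>\eta$ for $k\ne l$. Then
\begin{equation}\label{sieve}
\sum_k|P(\bbet_k)|^2\ll X^6\int_{\T^3}|P(\bbet)|^2\,d\bbet.
\end{equation}
To recall the proof, form $P^*$ by multiplying each $b_{\bn}$ by the bounded factor $\prod_j \pi\eta n_j/\sin(\pi\eta n_j)$, in which terms with $n_j=0$ are read as $1$. Then $P(\bbet_k)$ is the average of $P^*$ over the cube of side $\eta$ centered at $\bbet_k$. These cubes are disjoint, so \eqref{sieve} follows from Cauchy's inequality and Parseval's identity.

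\begin{lemma}\label{weighted}
We have
\[
\int_{\T^4}\frac{|F(\balp)|^{20}}{R(\balp)}\,d\balp\ll X^{26+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Fix $\balp$, and let $D(\bthe)=\sum_{|\bv|\le X}e(-\bthe\cdot\bv)$ be the Dirichlet kernel on $\T^2$. For every integer vector $\bz$ with $|\bz|\le X$, orthogonality gives
\[
F(\balp)=\int_{\T^2}D(\bthe)\sum_{|\bu|\le 2X}
e\bigl(C_{\balp}(\bu+\bz)+\bthe\cdot(\bu+\bz)\bigr)\,d\bthe.
\]
The inner sum has modulus $|G(\balp,A\bz,\bthe+\nabla C_{\balp}(\bz))|$. Since $\int|D|\ll(\log X)^2$ and $\sup|D|\ll X^2$, H\"older's inequality and a translation of $\bthe$ yield
\begin{equation}\label{oneshift}
|F(\balp)|^{20}\ll X^2(\log X)^{38}\int_{\T^2}|G(\balp,A\bz,\bthe)|^{20}\,d\bthe.
\end{equation}

Choose a maximal set $\cS\subseteq[0,X]^2\cap\Z^2$ such that $\|A\bz-A\bz'\|>\eta$ for distinct $\bz,\bz'\in\cS$. By maximality, every integer point of $[0,X]^2$ lies in $\cS+\cZ(\balp)$, and hence $\#\cS\ge X^2/R(\balp)$. We sum \eqref{oneshift} over $\bz\in\cS$ and apply \eqref{sieve} with $P(\bbet)=G(\balp,\bbet,\bthe)^{10}$. This gives
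\[
\frac{X^2}{R(\balp)}|F(\balp)|^{20}\ll
X^{8+\varepsilon}\int_{\T^5}|G(\balp,\bbet,\bthe)|^{20}\,d\bbet\,d\bthe.
\]
Now integrate over $\balp$ and use \eqref{BDG}.
\end{proof}

We next examine where $R$ can be large. For $Q>0$, let
\[
\fM(Q)=\{\balp\in\T^4:\ \|q\balp\|\le QX^{-3}\text{ for some integer }1\le q\le Q\},
\]
and put $\fm(Q)=\T^4\setminus\fM(Q)$. Multiplication by $q$ preserves measure on $\T^4$, so
\begin{equation}\label{measure}
\mes\fM(Q)\ll Q^5X^{-12}.
\end{equation}

\begin{lemma}\label{lattice}
If $R(\balp)>2X+1$, then $\balp\in\fM(108X^2/R(\balp))$. Moreover, for all $K\ge 2$ we have
\begin{equation}\label{tail}
\mes\{\balp\in\T^4:\ R(\balp)\ge K\}\ll X^{-2}K^{-5}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\balp$ with $R=R(\balp)\ge 2$. For $\bz\in\cZ=\cZ(\balp)$, let $\br(\bz)$ be the vector congruent to $A\bz$ modulo $\Z^3$ with $|\br(\bz)|\le\eta$. If $\bz_1,\bz_2,\bz_3\in\cZ$ and $n_1,n_2,n_3$ are integers with $|n_i|\le 2X^2$, then
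\begin{equation}\label{linear}
\sum_{i=1}^3n_i\bz_i=\mathbf 0\quad\Longrightarrow\quad\sum_{i=1}^3n_i\br(\bz_i)=\mathbf 0,
\end{equation}
because the second sum is an integer vector of norm at most $6X^2\eta<1$.

Suppose first that $\cZ$ spans a line, so that $R\le 2X+1$. Let $\bv$ be a longest element of $\cZ$. Every $\bz\in\cZ$ equals $t\bv$, where $t\in[-1,1]$ is a quotient of integers of modulus at most $X$. Thus $\br(\bz)=t\br(\bv)$ by \eqref{linear}. Two of the $R$ values of $t$ differ by at most $2/(R-1)\le 4/R$. Subtracting the corresponding points, we obtain $\bh\in\Z^2$ with
\begin{equation}\label{rankone}
0<|\bh|\le 4X/R\qquad\text{and}\qquad\|A\bh\|\le 4\eta/R.
\end{equation}

Suppose instead that $\cZ$ spans the plane. Choose $\bv,\bw\in\cZ$ with $\Delta=|\det(\bv,\bw)|$ maximal, so that $1\le\Delta\le 2X^2$. By Cramer's rule, every $\bz\in\cZ$ satisfies
\begin{equation}\label{cramer}
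\Delta\bz=m\bv+n\bw
\end{equation}
for some integers $m,n$ with $|m|,|n|\le\Delta$. Let $\Lambda$ be the lattice generated by $\cZ$, and let $d$ be its index in $\Z^2$. Then $\Lambda$ consists of $\Delta/d$ cosets of $\Z\bv+\Z\bw$, and by \eqref{cramer} each coset contains at most nine points of $\cZ$. Hence $d\le 9\Delta/R$.

Let $E$ be the real $3\times 2$ matrix with $E\bv=\br(\bv)$ and $E\bw=\br(\bw)$. Its entries have modulus at most $2X\eta/\Delta$. By \eqref{linear} and \eqref{cramer}, we have $E\bz=\br(\bz)$ for all $\bz\in\cZ$, so $A-E$ maps $\Lambda$ into $\Z^3$. As $d\Z^2\subseteq\Lambda$, the matrix $d(A-E)$ is integral. The entries of $dA$ therefore lie within $18X\eta/R$ of integers, and $q=6d$ satisfies
\[
q\le 108X^2/R\qquad\text{and}\qquad\|q\balp\|\le 108X\eta/R\le(108X^2/R)X^{-3}.
\]
Thus $\balp\in\fM(108X^2/R)$ in this case, which proves the first assertion.

By \eqref{measure}, the points with $R\ge K$ that fall under the second case have measure $O(X^{-2}K^{-5})$. For the first case, note that when $\bh\ne\mathbf 0$ the map $\balp\mapsto A_{\balp}\bh$ is given by an integer matrix having $6h_1^3$ and $6h_2^3$ among its $3\times 3$ minors. It is therefore a surjective homomorphism $\T^4\to\T^3$, and so preserves measure. By \eqref{rankone}, this case contributes a set of measure $O((X/K)^2(\eta/K)^3)=O(X^{-4}K^{-5})$. This proves \eqref{tail}.
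\end{proof}

\section{Interpolation and Endgame}\label{sec3}

We apply the circle method to the identity
\[
N_s(X)=\int_{\T^4}\prod_{i=1}^sF(c_i\balp)\,d\balp.
\]
Put $W=X^{1/12}$. Let $\fN\subseteq\T^4$ be the union of the disjoint boxes
\[
|\balp-\ba/q|\le WX^{-3}\qquad(1\le a_1,\dots,a_4\le q\le W,\ (q,\ba)=1),
\]
and let $\fn=\T^4\setminus\fN$. Note that $\fM(W)\subseteq\fN$. For $s\ge 16$ there is a constant $\sigma>0$ such that
\begin{equation}\label{major}
\int_{\fN}\prod_{i=1}^sF(c_i\balp)\,d\balp=\sigma X^{2s-12}+O(X^{2s-12}W^{-1/4}).
\end{equation}
Apart from the explicit exponents, this is the standard major arc formula that \cite{PY26} quotes from \cite[Lemma 2.1]{Yeo26}, and it goes back to \cite{Par00} and \cite{Zha16}. For completeness we verify it in the appendix.

The minor arcs are handled by the following consequence of Section \ref{sec2}.

\begin{lemma}\label{minor}
For $1\le Q\le X$, we have
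\[
\int_{\fm(Q)}|F(\balp)|^{17}\,d\balp\ll X^{22+\varepsilon}Q^{-1/10}.
\]
\end{lemma}

\begin{proof}
For $K=1,2,4,\dots$, let $\fB_K$ be the set on which $K\le R(\balp)<2K$. By the first assertion of Lemma \ref{lattice}, the $O(\log X)$ sets $\fB_K$ with $K\le 108X^2/Q$ cover $\fm(Q)$. Lemma \ref{weighted} gives
\begin{equation}\label{level}
\int_{\fB_K}|F|^{20}\,d\balp\ll KX^{26+\varepsilon}.
\end{equation}
When $2\le K\le 108X^2/Q$, H\"older's inequality and \eqref{tail} therefore show that
\begin{align*}
\int_{\fB_K}|F|^{17}\,d\balp
&\ll(KX^{26+\varepsilon})^{17/20}(X^{-2}K^{-5})^{3/20}\\
&\ll X^{22+\varepsilon}(K/X^2)^{1/10}\ll X^{22+\varepsilon}Q^{-1/10}.
\end{align*}

For $K=1$ we use the fourth moment. By the divisor bound, the equation $x_1^3-x_2^3=x_3^3-x_4^3$ has $O(X^{2+\varepsilon})$ integer solutions with $|x_i|\le X$. The integral of $|F|^4$ over $\T^4$ counts solutions of a system containing this equation and the same equation in the $y_i$, so it is $O(X^{4+\varepsilon})$. By \eqref{level} and H\"older's inequality,
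\[
\int_{\fB_1}|F|^{17}\,d\balp\ll(X^{26+\varepsilon})^{13/16}(X^{4+\varepsilon})^{3/16}=X^{22-1/8+\varepsilon}.
\]
Since $Q\le X$, the lemma follows on summing over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=\max_i|c_i|$. If $c_i\balp\in\fM(W/c)$ for some $i$, then $\balp\in\fM(W)\subseteq\fN$. Each of the measure-preserving maps $\balp\mapsto c_i\balp$ therefore sends $\fn$ into $\fm(W/c)$. By H\"older's inequality, the trivial bound $F\ll X^2$, and Lemma \ref{minor}, we obtain
\[
\int_{\fn}\prod_{i=1}^s|F(c_i\balp)|\,d\balp
\le\int_{\fm(W/c)}|F(\balp)|^s\,d\balp
\ll X^{2s-12-1/120+\varepsilon}
\]
for $s\ge 17$. Together with \eqref{major}, this proves the theorem.
\end{proof}

\appendix

\section{The major arcs}

We prove \eqref{major} by the usual argument. Let $s\ge 16$, and write
\[
S(q,\ba)=\sum_{\bu\bmod q}e(C_{\ba}(\bu)/q),
\qquad
I(\bgam)=\int_{[-1,1]^2}e(C_{\bgam}(\bu))\,d\bu.
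\]
When $(q,\ba)=1$ and $\bgam\in\R^4$, we have
\begin{equation}\label{local}
S(q,c_i\ba)\ll q^{5/3+\varepsilon}
\qquad\text{and}\qquad
I(\bgam)\ll(1+|\bgam|)^{-1/3}.
\end{equation}
Indeed, twice any coefficient of a binary cubic form is a fixed integral combination of its values at $(1,0)$, $(0,1)$, and $(1,\pm1)$. In one of these four directions the third derivative of $C_{\bgam}$ thus has modulus $\gg|\bgam|$. Van der Corput's third derivative test, applied on the chords in that direction, gives the second bound. Likewise, if $q$ is a prime power, then a unimodular substitution arranges that $(q,a_1)\le 2$. Hua's estimate \cite[Theorem 7.1]{Vau97} states that $\sum_{x\bmod q}e(g(x)/q)\ll q^{2/3+\varepsilon}$ for an integral cubic $g$ whose non-constant coefficients are jointly coprime to $q$. Applying it for each $y$, after removing a bounded common factor, gives the first bound for prime powers. The Chinese remainder theorem extends this to all $q$, at the cost of a factor $O(1)^{\omega(q)}\ll q^{\varepsilon}$.

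Let $\balp=\ba/q+X^{-3}\bgam$, with $q\le W$ and $|\bgam|\le W$. Splitting $\bu$ into residue classes modulo $q$ and replacing each sum by an integral, we find that
\[
F(c_i\balp)=X^2q^{-2}S(q,c_i\ba)I(c_i\bgam)+O(qX(1+|\bgam|)).
\]
The error is $O(XW^2)$, and $\mes\fN\ll W^9X^{-12}$. The integral in \eqref{major} is therefore
\begin{equation}\label{truncated}
X^{2s-12}\sum_{q\le W}B(q)\int_{|\bgam|\le W}V(\bgam)\,d\bgam+O(X^{2s-13}W^{11}),
\end{equation}
where
\[
B(q)=\sum_{\substack{\ba\bmod q\\(q,\ba)=1}}\prod_{i=1}^sq^{-2}S(q,c_i\ba),
\qquad
V(\bgam)=\prod_{i=1}^sI(c_i\bgam).
\]
By \eqref{local}, we have $B(q)\ll q^{-4/3+\varepsilon}$ and $V(\bgam)\ll(1+|\bgam|)^{-16/3}$. Hence $\mathfrak S=\sum_{q\ge1}B(q)$ and $\mathfrak J=\int_{\R^4}V(\bgam)\,d\bgam$ converge absolutely, and they differ from their truncations in \eqref{truncated} by $O(W^{-1/4})$. Since $W^{11}/X=W^{-1}$, we obtain \eqref{major} with $\sigma=\mathfrak S\mathfrak J$.

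To show that $\sigma>0$, we construct non-singular local solutions (compare \cite[Lemma 5.1]{Par00}). A diagonal cubic form in seven variables has a non-trivial zero over $\R$, and by Lewis \cite{Lew57} it has one over every $\Q_p$. Over any of these fields, take non-zero solutions $\bx$ and $\by$ of \eqref{hypersurface} supported on $\{1,\dots,7\}$ and $\{8,\dots,14\}$ respectively. Then $(\bx,\by)$ solves \eqref{system}. If $x_iy_j\ne0$, the Jacobian matrix with respect to $x_i,y_i,x_j,y_j$ is diagonal, with non-zero entries
\[
3c_ix_i^2,\qquad c_ix_i^2,\qquad c_jy_j^2,\qquad 3c_jy_j^2.
\]
After scaling, we have non-singular solutions in $\Z_p^{2s}$ and in $(-1,1)^{2s}$.

The series $\mathfrak S$ is the absolutely convergent product of the densities
\[
\sum_{l\ge0}B(p^l)=\lim_{l\to\infty}p^{-l(2s-4)}M(p^l),
\]
where $M(p^l)$ counts the solutions of \eqref{system} modulo $p^l$. Each density is positive by Hensel's lemma, so $\mathfrak S>0$. Finally, let $\mu$ be the image of Lebesgue measure on $[-1,1]^{2s}$ under the four forms in \eqref{system}. Its Fourier transform $V$ is integrable, so $\mu$ has a continuous density whose value at the origin is $\mathfrak J$. The implicit function theorem, applied at the real solution, gives $\mu([-\rho,\rho]^4)\gg\rho^4$ for small $\rho>0$. Hence $\mathfrak J>0$, and the proof of \eqref{major} is complete.

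\begin{thebibliography}{BDG17}

\bibitem[BDG17]{BDG17}
J. Bourgain, C. Demeter, and S. Guo,
\emph{Sharp bounds for the cubic Parsell--Vinogradov system in two dimensions},
Adv. Math. \textbf{320} (2017), 827--875.

\bibitem[BDL]{BDL}
J. Brandes, R. Dietmann, and D. B. Leep,
\emph{Rational lines on cubic hypersurfaces II},
arXiv:2307.09449.

\bibitem[Bir57]{Bir57}
B. J. Birch,
\emph{Homogeneous forms of odd degree in a large number of variables},
Mathematika \textbf{4} (1957), 102--105.

\bibitem[Bra14]{Bra14}
J. Brandes,
\emph{Forms representing forms and linear spaces on hypersurfaces},
Proc. London Math. Soc. (3) \textbf{108} (2014), 809--835.

\bibitem[Bra45]{Bra45}
R. Brauer,
\emph{A note on systems of homogeneous algebraic equations},
Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem[Lew57]{Lew57}
D. J. Lewis,
\emph{Cubic congruences},
Michigan Math. J. \textbf{4} (1957), 85--95.

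\bibitem[Par00]{Par00}
S. T. Parsell,
\emph{The density of rational lines on cubic hypersurfaces},
Trans. Amer. Math. Soc. \textbf{352} (2000), 5045--5062.

\bibitem[Par12]{Par12}
S. T. Parsell,
\emph{Hua-type iteration for multidimensional Weyl sums},
Mathematika \textbf{58} (2012), 209--224.

\bibitem[PY26]{PY26}
S. T. Parsell and K. Yeon,
\emph{On the density of rational lines on diagonal cubic hypersurfaces, II},
arXiv:2605.30549.

\bibitem[Vau97]{Vau97}
R. C. Vaughan,
\emph{The Hardy--Littlewood method}, second edition,
Cambridge Tracts in Mathematics \textbf{125}, Cambridge University Press, 1997.

\bibitem[Woo12]{Woo12}
T. D. Wooley,
\emph{The asymptotic formula in Waring's problem},
Int. Math. Res. Not. IMRN (2012), no. 7, 1485--1504.

\bibitem[Woo26]{Woo26}
T. D. Wooley,
\emph{Sharp mean value estimates in the absence of translation-dilation invariance},
arXiv:2610.05525.

\bibitem[Yeo26]{Yeo26}
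K. Yeon,
\emph{On the density of rational lines on diagonal cubic hypersurfaces},
arXiv:2602.04654.

\bibitem[Zha16]{Zha16}
L. Zhao, 2016, Mathematical Reviews MR3552298 (as cited in \cite{Yeo26} and \cite{PY26}).

\end{thebibliography}

\end{document}
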